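\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}

\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Db}{\mathbb{D}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Ea}{\mathcal{E}}
\newcommand{\Fa}{\mathcal{F}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\pt}{\mathsf{pt}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\ep}{\varepsilon}
\newcommand{\trunc}[1]{\left\lVert#1\right\rVert}
\newcommand{\xto}[1]{\xrightarrow{#1}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
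\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{axiom}{Axiom}

\title{Contractible Infinitesimals and the Modal de Rham Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we determine which infinitesimals can be used in real-cohesive homotopy type theory, and we construct ordinary differential cohomology from them. We show that the axioms which have been proposed for combining real cohesion with synthetic differential geometry are contradictory, and that the sequence of form classifiers assumed exact in Myers's \emph{Modal Fracture of Higher Groups} is not exact in the Cahiers and Dubuc toposes. A Weil algebra can be admitted if and only if it is contractible, and we give an $\infty$-topos which admits all of these at once. From four axioms valid there, we prove the exactness of the sequence of form classifiers, de Rham's theorem, and Myers's vanishing conjecture, for orbifolds as well as manifolds. This turns the modal fracture hexagon into the classical character diagram. We also show that the conjecture does not follow from the assumptions under which it was posed.
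\end{abstract}

\tableofcontents

\section{Introduction}

Differential forms compute real cohomology for two reasons: closed forms are locally exact, and local data can be patched with partitions of unity. The same two facts underlie the \emph{character diagram}, which relates the differential characters $\hat H^{k+1}(X)$ of Cheeger and Simons to forms and to integral cohomology \cite{CS,SS}:
\begin{equation}\label{eqn:character}
\begin{tikzcd}[column sep=small]
 & \Lambda^k(X)/d\Lambda^{k-1}(X) \ar[rr,"d"] \ar[dr] && \Lambda^{k+1}_{\cl}(X) \ar[dr] \\
 H^k(X;\flat\Rb) \ar[ur] \ar[dr] && \hat H^{k+1}(X) \ar[ur] \ar[dr] && H^{k+1}(X;\flat\Rb) \\
 & H^k(X;\flat U(1)) \ar[rr] \ar[ur] && H^{k+1}(X;\Zb) \ar[ur]
\end{tikzcd}
\end{equation}
Here $\flat G$ is the group $G$ made discrete.

Bunke, Nikolaus, and V\"olkl \cite{BNV} and Schreiber \cite{Schreiber} found that a hexagon of this shape arises from a pair of adjoint modalities alone. Myers \cite{Fracture} constructed it for every crisp higher group inside Shulman's cohesive homotopy type theory \cite{Shulman}. To get from his hexagon to (\ref{eqn:character}) one needs the two facts above, and he leaves both open. The first is assumed, as the exactness of a sequence of \emph{form classifiers}
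\begin{equation}\label{eqn:forms}
0 \to \flat\Rb \to \Rb \xto{d} \Lambda^1 \xto{d} \Lambda^2 \xto{d} \cdots.
\end{equation}
He announces a derivation of it from synthetic differential geometry, with the Cahiers and Dubuc toposes as the intended models \cite[\S3.1]{Fracture}. The axioms for this were set out in \cite[\S4.1]{Orbifolds}. The second takes the form of a conjecture: certain groups $H^{1,k}_\nabla(X;\Rb)$, which obstruct de Rham's theorem, should vanish when $X$ is a crisp smooth manifold \cite[\S3.3]{Fracture}.

In this paper, we will settle both questions. We first have to change the axioms. The terms in the following statement are recalled in the two subsections below.

\begin{main}\label{main:A}
Axiom $\Rb\flat$, the principle of constancy, the Kock--Lawvere axiom for all Weil algebras, and the tininess of their spectra are together contradictory.

More precisely, let $W$ be a Weil algebra over $\Qb$. The Kock--Lawvere axiom for $W$ and the tininess of $\Spec W$ can be added to Axioms \ref{ax:flat}--\ref{ax:choice} below if and only if $W$ is contractible. There is one $\infty$-topos in which they hold for all contractible $W$.
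\end{main}

The first of the four contradictory principles is part of \cite[Assumption 1]{Fracture}. The other three are among the axioms of \cite{Orbifolds}, where the last two are Postulates J and W. \emph{Contractible} means that the identity of $W$ is joined to the augmentation by a chain of polynomial homotopies; we will show that this happens just when $W$ can be cut down to $\Qb$ by a succession of gradings. The infinitesimal objects in everyday use are graded, so they all survive.

\begin{main}\label{main:B}
Assume Axioms \ref{ax:flat}--\ref{ax:choice}. Then the form classifiers exist and (\ref{eqn:forms}) is exact. If $X$ is a manifold or an orbifold, crisp or not, then de Rham's theorem holds for $X$,
\[ H^{n,k}_\nabla(X;\Rb) = 0 \qquad\text{for all } n \geq 1 \text{ and } k \geq 0, \]
and the modal fracture hexagon descends to the character diagram (\ref{eqn:character}).
\end{main}

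\begin{main}\label{main:C}
The sequence (\ref{eqn:forms}) is not exact in the Cahiers topos or in the Dubuc topos, and Axiom $\Rb\flat$ fails in both. There is another $\infty$-topos in which \cite[Assumption 1]{Fracture} holds but $H^{1,k}_\nabla(\Rb^{k+1};\Rb) \neq 0$ for every $k \geq 0$.
\end{main}

Theorems \ref{main:A} and \ref{main:B} come from the same consequence of Axiom $\Rb\flat$: a crisp set in which all paths are constant is determined by its crisp points. Applied to the cohomology of (\ref{eqn:forms}), this proves the Poincar\'e lemma. Applied to a set built from a tiny type $T$, it shows that no discrete invariant can tell the identity of $T$ from a constant map.

Several of our ingredients are known. Reiffen \cite{Reiffen} showed that the Poincar\'e lemma can fail on a singular space and holds on a holomorphically contractible one; Taroyan \cite{Taroyan} has taken this up in derived differential geometry. The polynomial in our Example \ref{ex:bad} also occurs in an example of Gabber \cite{MS}. Weil algebras whose automorphisms degenerate to the augmentation have been studied by Kure\v{s} and Mikulski under the name \emph{dwindlable}; see \cite{Kures}. The construction of form classifiers from tiny types is due to Lawvere and Kock \cite[I.20]{Kock}, and Myers \cite[\S3.1]{Fracture} observed that constancy and real cohesion give the exactness of (\ref{eqn:forms}) at $\Rb$. Moerdijk and Reyes \cite[Ch.~IV]{MR} give the synthetic homotopy formula and a de Rham theorem with coefficients in the smooth line. That theorem holds in the Dubuc topos, so it does not imply the exactness of (\ref{eqn:forms}). Finally, our Axiom \ref{ax:choice} is modelled on the local choice axiom of Cherubini, Coquand, and Hutzler \cite{CCH}.

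Two qualifications should be stated at the outset. Since \cite{Fracture} does not define ``manifold'', we must, and we build paracompactness into the definition (Definition \ref{defn:manifold}). And when we say that axioms can be added, we mean that they hold in a local $\infty$-topos. We do not address the strict interpretation of universes in modal type theory.

\subsection{Real cohesion}

We work informally in the type theory of \cite{Shulman}, with the notation of \cite{Fracture}. A term is \emph{crisp} if it depends on no continuously varying variables. For a crisp type $X$ there is a type $\flat X$ of its crisp points, with a map $\flat X \to X$. In an $\infty$-topos, $\flat X$ is the constant sheaf on the global sections of $X$. We will use that $\flat$ is idempotent and preserves finite limits and truncations \cite[\S6]{Shulman}. It therefore preserves surjections, deloopings, and exact sequences \cite[\S2.1]{Fracture}.

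We fix a crisp commutative $\Qb$-algebra $\Rb$ with $0 \neq 1$, the \emph{smooth line}. The ordinary real numbers will be written $\RR$. A type $X$ is \emph{discrete} if the inclusion of constants $X \to X^{\Rb}$ is an equivalence. A set is discrete just when every path $\Rb \to X$ is constant.

\begin{axiom}[$\Rb\flat$]\label{ax:flat}
A crisp type $X$ is discrete if and only if $\flat X \to X$ is an equivalence.
\end{axiom}

\subsection{Infinitesimals, integrals, and partitions of unity}

A \emph{Weil algebra} over a field $K$ is a finite dimensional commutative local $K$-algebra with residue field $K$. For a Weil algebra $W$ over $\Qb$, let $\Spec W$ be the set of algebra maps $W \to \Rb$. It has a crisp base point $0$, given by the augmentation. The \emph{Kock--Lawvere axiom} $\KL(W)$ says that evaluation
\[ W \otimes_{\Qb} \Rb \to (\Spec W \to \Rb) \]
is a bijection.

\begin{defn}
A crisp set $T$ is \emph{tiny} if for every crisp set $S$ there are a crisp set $S^{1/T}$ and a crisp map $\xi : (S^{1/T})^T \to S$ such that, for every crisp set $X$, the assignment $g \mapsto \xi \circ g^T$ is a bijection
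\[ \flat(X \to S^{1/T}) \simeq \flat(X^T \to S). \]
We call $g$ and $\xi \circ g^T$ \emph{transposes} of each other.
\end{defn}

This is implied by the corresponding condition on all types used in \cite{Orbifolds}, since a right adjoint preserves sets. Finite products of tiny sets are tiny.

\begin{axiom}[The infinitesimal interval]\label{ax:D}
$\KL(\Qb[\ep]/(\ep^2))$ holds, and $\Db :\equiv \{\ep : \Rb \mid \ep^2 = 0\}$ is tiny.
\end{axiom}

Any $g : \Db \to \Rb$ is then uniquely of the form $g(\ep) = a + b\ep$, and we write $\partial_\ep g(\ep)$ for $b$. The derivative of $g : \Rb \to \Rb$ is $g'(t) :\equiv \partial_\ep g(t + \ep)$.

\begin{axiom}[Integration]\label{ax:int}
For every $g : \Rb \to \Rb$ there is a unique $G : \Rb \to \Rb$ with $G' = g$ and $G(0) = 0$.
\end{axiom}

We write $\int_0^1 g(t)\,dt$ for $G(1)$; by uniqueness, this is $\Rb$-linear in $g$. The uniqueness half of the axiom is the \emph{principle of constancy}.

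\begin{defn}
A \emph{numerable cover} of a type $X$ is a finite list of subtypes $U_1, \ldots, U_m$ and functions $\phi_1, \ldots, \phi_m : X \to \Rb$ such that $\sum_i \phi_i = 1$ and, for all $x$ and $i$, either $x \in U_i$ or $\phi_i(x) = 0$.
\end{defn}

\begin{axiom}[Numerable choice]\label{ax:choice}
Let $X$ be $\Rb$ or $\Nb$, and let $P$ be a family of merely inhabited types over $X$. Then there merely is a numerable cover of $X$ such that $P$ has a section over each $U_i$.
\end{axiom}

\section{Contractible Infinitesimals}

In this section, we will prove Theorem \ref{main:A}. We find a restriction which cohesion places on any tiny set, translate it into algebra, and then build a model showing that there is no further restriction.

\subsection{Discrete Invariants of Maps out of a Tiny Set}

\begin{lem}\label{lem:tiny}
Assume Axiom \ref{ax:flat}. Let $T$ be a tiny set with a crisp point $0$, let $X$ be a crisp set, and let $S$ be a crisp discrete set. Then every crisp map $X^T \to S$ factors through the evaluation $\ev_0 : X^T \to X$.
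\end{lem}
\begin{proof}
We first show that $Y :\equiv S^{1/T}$ is discrete. Consider the crisp maps
\[ u, v : Y^{\Rb} \times \Rb \to Y, \qquad u(p,t) :\equiv p(t), \quad v(p,t) :\equiv p(0). \]
Their transposes $\bar u, \bar v : (Y^{\Rb})^T \times \Rb^T \to S$ satisfy $\bar v(a,b) = \bar u(a,0)$. The path $t \mapsto \bar u(a,tb)$ in $S$ is constant, so $\bar u = \bar v$. This identification is built from crisp data, so $u = v$. That is, every path in $Y$ is constant.

Now let $c : S \to Y$ be the transpose of $\ev_0 : S^T \to S$. The composite
\[ \flat(X \to S) \xto{c \circ -} \flat(X \to Y) \simeq \flat(X^T \to S) \]
sends $g$ to $g \circ \ev_0$. When $X$ is a point this is a bijection, so $\flat c$ is an equivalence. As $S$ and $Y$ are both discrete, Axiom \ref{ax:flat} shows that $c$ is an equivalence. The composite is therefore a bijection for every $X$.
\end{proof}

\subsection{Contractible Weil Algebras}

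This subsection takes place in ordinary mathematics, over a field $K$ of characteristic zero. For a Weil algebra $W$, let $E_W$ be the affine $K$-scheme of its endomorphisms: an $A$-point of $E_W$ is an algebra map $W \to W \otimes A$. It is a closed subscheme of the space $\End(W)$ of linear maps. It has two distinguished $K$-points, the identity $\id$ and the augmentation $o : W \to K \subseteq W$.

\begin{defn}
A \emph{homotopy} is an algebra map $h : W \to W[t]$. It joins the endomorphisms $h_0$ and $h_1$ obtained by setting $t = 0$ and $t = 1$. We say $W$ is \emph{contractible} if $\id$ is joined to $o$ by a finite chain of homotopies.
\end{defn}

Contractibility is preserved by extension of scalars. It is also preserved by tensor products, since we may contract one factor at a time.

\begin{prop}\label{prop:gradings}
The following are equivalent for a Weil algebra $W$:
\begin{enumerate}
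\item $W$ is contractible.
\item $\id$ and $o$ lie in the same connected component of $E_W$.
\item There are subalgebras $W = W_0 \supset W_1 \supset \cdots \supset W_r = K$ such that each $W_{i+1}$ is the degree zero part of an $\Nb$-grading of $W_i$.
\end{enumerate}
\end{prop}
\begin{proof}
A grading of $W_i$ gives the homotopy $w \mapsto t^{\deg w} w$, which joins the projection onto $W_{i+1}$ to the identity. Composing with the retraction $W \to W_i$ and the inclusion $W_i \subseteq W$, we see that (3) implies (1). A homotopy is a map from the affine line to $E_W$, so (1) implies (2).

Assume (2), and suppose $W \neq K$. The automorphism group $G$ of $W$ is open in $E_W$, contains $\id$, and does not contain $o$. It is therefore not closed in $\End(W)$.

Choose a Levi decomposition $G = U \rtimes L$ over $K$. Filter $W$ by $F_0 = 0$ and $F_{i+1}/F_i = (W/F_i)^U$, and split this filtration $L$-equivariantly. An element $ul$ of $G$ is then block triangular with diagonal part $l$. If $L$ were closed in $\End(W)$, every point in the closure of $G$ would be block triangular with diagonal part in $L$. It would be an invertible algebra map, and so would lie in $G$. Hence $L$ is not closed, and neither is its identity component $L^\circ$.

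We now use Kempf's rational form of the Hilbert--Mumford criterion \cite[\S4]{Kempf}. It says that if a connected reductive group over a perfect field acts on an affine variety, and the orbit of a rational point $x$ is not closed, then there is a rational cocharacter $\lambda$ for which $\lim_{t \to 0} \lambda(t)x$ exists and lies outside the orbit. Let $L^\circ$ act on $\End(W)$ by left multiplication and take $x = \id$. We get a cocharacter of $G$ whose weights on $W$ are nonnegative and not all zero. This is an $\Nb$-grading whose degree zero part $W_1$ is a proper retract of $W$.

Composition with the inclusion and the retraction gives a map $E_W \to E_{W_1}$ which preserves $\id$ and $o$. So $W_1$ satisfies (2), and (3) follows by induction on the dimension.
\end{proof}

\begin{ex}
A Weil algebra defined by weighted homogeneous relations, with positive weights, is contractible. This includes all jet algebras $K[x_1,\ldots,x_n]/(x_1,\ldots,x_n)^{r+1}$ and all monomial Weil algebras.
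\end{ex}

\begin{ex}\label{ex:bad}
Let $f = x^5 + x^2y^2 + y^5$, with partial derivatives $f_x = 5x^4 + 2xy^2$ and $f_y = 5y^4 + 2x^2y$, and put
\[ W_f = \Qb[x,y]\big/\big((f_x,f_y) + (x,y)^6\big). \]
Define a linear functional $\mu$ on $\Qb[x,y]$ by $\mu(x^2y^2) = 5$ and $\mu(x^5) = \mu(y^5) = -2$, with $\mu$ zero on all other monomials. If $m$ is a monomial, then $mf_x$ involves one of these three only when $m = x$, and $\mu(xf_x) = -10 + 10 = 0$. By symmetry $\mu(mf_y) = 0$ as well. So $\mu$ descends to $W_f$. Since $\mu(f) = 1$, we have $f \neq 0$ in $W_f$.

For any homotopy $h$, the chain rule gives
\[ \tfrac{d}{dt}h(f) = h(f_x)\,\tfrac{d}{dt}h(x) + h(f_y)\,\tfrac{d}{dt}h(y) = 0, \]
so $h_0(f) = h_1(f)$. But $\id(f) = f$ and $o(f) = 0$. Therefore $W_f$ is not contractible.
\end{ex}

\subsection{The Contractible Cahiers Topos}

Classical manifolds will be Hausdorff, second countable, and of constant dimension. Dubuc's Cahiers site \cite{Dubuc} has objects $M \times \Spec W$, formally dual to the algebras $C^\infty(M) \otimes W$, where $M$ is a manifold and $W$ is a Weil algebra over $\RR$. Its covers are those induced by open covers of $M$.

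\begin{defn}
Let $\Ea$ be the $\infty$-topos of sheaves on the full subsite of those $M \times \Spec W$ for which $W$ is contractible. We interpret $\Rb$ as the sheaf represented by $\RR$.
\end{defn}

\begin{prop}\label{prop:model}
The $\infty$-topos $\Ea$ is local and satisfies Axioms \ref{ax:flat}--\ref{ax:choice}. For every contractible Weil algebra $W$ over $\Qb$, the axiom $\KL(W)$ holds in $\Ea$ and $\Spec W$ is tiny.
\end{prop}
\begin{proof}
The site is closed under finite products and open subspaces. For an object $T = M \times \Spec W'$, a sheaf $F$ restricts to a sheaf $F_T$ on the topological space $M$. The covers of an open subspace of $T$ are just its open covers, so $F \mapsto F_T$ commutes with sheafification. These functors therefore preserve limits and colimits, and together they detect equivalences. Taking $T$ to be the point shows that $\Ea$ is local.

\emph{Axiom \ref{ax:flat}.} The constant sheaf on a homotopy type $A$ restricts to a constant sheaf on each $M$. Its value at $T$ is thus the space of maps from the homotopy type of $M$ to $A$, which is unchanged when $M$ is replaced by $M \times \RR$. Conversely, suppose $F(T) \to F(T \times \RR)$ is always an equivalence. Then $F$ sends smoothly homotopic maps to homotopic maps. Since $W'$ is contractible, it follows that $F(\ast) \to F(\RR^n \times \Spec W')$ is an equivalence. So $\flat F \to F$ is an equivalence on these objects, and hence on all objects by descent along good covers.

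\emph{Infinitesimals.} The sheaf $\Spec W$ is represented by $W \otimes \RR$, which lies in the site. So $F^{\Spec W}(T) = F(T \times \Spec W)$. For $F = \Rb$ this is $\Rb(T) \otimes_{\Qb} W$, which proves $\KL(W)$. In general $(F^{\Spec W})_T = F_{T \times \Spec W}$, so $F \mapsto F^{\Spec W}$ preserves colimits and has a right adjoint. Axiom \ref{ax:D} is a special case.

\emph{Axiom \ref{ax:int}.} A function $\Rb \to \Rb$ at stage $T$ is an element of $C^\infty(M \times \RR) \otimes W'$. It has a unique primitive in the last variable which vanishes on $M \times \{0\}$.

\emph{Axiom \ref{ax:choice}.} We prove this for any classical manifold $N$, which includes the cases $\RR$ and $\Nb$. At stage $T$ we are given an effective epimorphism $P \to T \times N$. It has sections over the members of some open cover of $M \times N$. Since $M \times N$ is paracompact and of finite covering dimension, this cover has an open refinement which splits into finitely many families of pairwise disjoint sets. Let $U_1, \ldots, U_m$ be the unions of these families. Then $P$ has a section over each $U_i$. Choose a smooth partition of unity with $\operatorname{supp}\phi_i \subseteq U_i$. As $U_i$ and the complement of $\operatorname{supp}\phi_i$ form an open cover, the statement ``$x \in U_i$ or $\phi_i(x) = 0$'' is valid.
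\end{proof}

\subsection{The Classification}

We can now put the pieces together.

\begin{thm}\label{thm:necessary}
Let $W$ be a Weil algebra over $\Qb$ which is not contractible. Then Axiom \ref{ax:flat}, $\KL(\Qb[\ep]/(\ep^2))$, the principle of constancy, $\KL(W)$, and the tininess of $\Spec W$ are together contradictory.
\end{thm}
\begin{proof}
Let $S :\equiv \{s : \Rb \mid s^2 = s\}$. A path $p$ in $S$ satisfies $(2p-1)p' = 0$ and $(2p-1)^2 = 1$. So $p' = 0$, and $p$ is constant. Thus $S$ is discrete.

By Proposition \ref{prop:gradings}, the coordinate ring of $E_W$ contains an idempotent $e$ with $e(\id) = 1$ and $e(o) = 0$. This amounts to a finite list of polynomial identities over $\Qb$, so we may use it in the type theory.

Put $T :\equiv \Spec W$. Any $g : T \to T$ gives an algebra map
\[ W \to \Rb^T \xto{- \circ g} \Rb^T \simeq W \otimes \Rb, \]
where the last step is $\KL(W)$. This is an $\Rb$-point of $E_W$, and evaluating $e$ on it defines a crisp map $T^T \to S$. The identity of $T$ goes to $1$, and the constant map at $0$ goes to $0$. These two maps agree at $0$, so Lemma \ref{lem:tiny} gives $1 = 0$ in $\Rb$.
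\end{proof}

\begin{proof}[Proof of Theorem \ref{main:A}]
The first statement is Theorem \ref{thm:necessary} for the algebra $W_f$ of Example \ref{ex:bad}. The rest is Theorem \ref{thm:necessary} together with Proposition \ref{prop:model}.
\end{proof}

\begin{rmk}
The modal fracture theorem of \cite[\S2]{Fracture} uses no infinitesimals and is unaffected. Assumption 1 of \cite{Fracture} is also not contradictory on its own, as it holds for sheaves on manifolds. What fails is the proposed way of deriving it.
\end{rmk}

\section{From Form Classifiers to Differential Characters}

In this section, we will prove Theorems \ref{main:B} and \ref{main:C}. We assume Axioms \ref{ax:flat}--\ref{ax:choice} unless we say otherwise. No Weil algebra other than the dual numbers will be needed for Theorem \ref{main:B}.

\subsection{Preliminaries on Fine Types}

For a type $X$ and a family $A$ of abelian groups over it, write
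\[ H^n(X;A) :\equiv \trunc{(x : X) \to \B^n A_x}_0. \]
These groups are additive functors of $A$. They have long exact sequences for short exact sequences of families, and Mayer--Vietoris sequences for pushouts. For crisp $X$ and $A$, the cohomology groups of \cite[\S3.3]{Fracture} are the groups $\flat H^n(X;A)$. Since $\flat$ is exact, each isomorphism or exact sequence below gives one for those groups too.

\begin{defn}
A type $X$ is \emph{fine} if $H^n(X;V) = 0$ for every family $V$ of $\Rb$-modules over $X$ and every $n \geq 1$.
\end{defn}

\begin{lem}\label{lem:local}
Let $V$ be a family of $\Rb$-modules over $X$, and let $n \geq 1$. A class $\chi : H^n(X;V)$ which vanishes on each member of a numerable cover is zero.
\end{lem}
\begin{proof}
The ring $\Rb^X$ acts on $V$, and so on its cohomology. Fix $i$, and let $Z$ be the subtype on which $\phi_i$ vanishes. We have $X = U_i \cup Z$, so $X$ is the pushout of $U_i$ and $Z$ along $U_i \cap Z$. This gives an exact sequence of $\Rb^X$-modules
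\[ H^{n-1}(U_i \cap Z;V) \xto{\partial} H^n(X;V) \to H^n(U_i;V) \times H^n(Z;V). \]
The function $\phi_i$ acts as zero over $Z$. So $\phi_i\chi$ vanishes on both $U_i$ and $Z$, and is of the form $\partial\eta$. Then $\phi_i^2\chi = \partial(\phi_i\eta) = 0$.

Every monomial in the expansion of $1 = (\phi_1 + \cdots + \phi_m)^{m+1}$ is divisible by some $\phi_i^2$. Hence $\chi = 0$.
\end{proof}

\begin{prop}\label{prop:fine}
The following types are fine:
\begin{enumerate}
\item $\Rb$, $\Nb$, and finite sets.
\item Any type with a numerable cover by fine types.
\item The type of pairs $(x : X) \times Y_x$, when $X$ and all $Y_x$ are fine.
\item The delooping $\B\Gamma$ of a finite group.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Given $\chi : (x : X) \to \B^nV_x$, the types $\chi(x) = \pt$ are merely inhabited. If $X$ is finite, we conclude by finite choice. If $X$ is $\Rb$ or $\Nb$, then $\chi$ vanishes on a numerable cover by Axiom \ref{ax:choice}, and Lemma \ref{lem:local} applies.

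(2) is immediate from Lemma \ref{lem:local}.

(3) The pointed $n$-type $(y : Y_x) \to \B^nV_{x,y}$ has homotopy groups $\pi_j = H^{n-j}(Y_x;V)$. If $Y_x$ is fine, it is therefore $\B^nV'_x$ for the module $V'_x :\equiv (y : Y_x) \to V_{x,y}$. So we have
\begin{equation}\label{eqn:leray}
H^n\big((x : X) \times Y_x;\,V\big) = H^n(X;V'),
\end{equation}
which vanishes if $X$ is fine.

(4) Let $V$ be a family over $\B\Gamma$, and take $Y_x :\equiv (\pt = x)$, a finite set with $|\Gamma|$ elements. The type of pairs is a point, so (\ref{eqn:leray}) shows that $H^n(\B\Gamma;V') = 0$ for $V'_x :\equiv (Y_x \to V_x)$. Averaging exhibits $V$ as a retract of $V'$.
\end{proof}

\begin{defn}\label{defn:manifold}
A \emph{manifold} is a set which merely has a numerable cover by subsets equivalent to $I \times \Rb^n$, where each $I$ is finite or $\Nb$. An \emph{orbifold} is a type which merely has a numerable cover by homotopy quotients of manifolds by finite groups.
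\end{defn}

Every classical manifold gives a manifold in $\Ea$: take the handle decomposition associated to a triangulation, and let $U_j$ be the union of slightly enlarged open $j$-handles. Compact classical orbifolds, and global quotients by finite groups, give orbifolds.

\begin{cor}\label{cor:fine}
Manifolds and orbifolds are fine.
\end{cor}
\begin{proof}
The types $I \times \Rb^n$ are fine by parts (1) and (3) of Proposition \ref{prop:fine}, so manifolds are fine by part (2). A homotopy quotient of $M$ by $\Gamma$ is the type of pairs of a family over $\B\Gamma$ whose members are merely equivalent to $M$. It is fine by parts (3) and (4), and we apply part (2) once more.
\end{proof}

\subsection{The Form Classifiers}

We recall the synthetic theory of forms on an arbitrary set, following \cite[Ch.~IV]{MR}. Up to Lemma \ref{lem:homotopy}, only Axiom \ref{ax:D} is used.

Given a cube $\gamma : \Db^k \to X$ and $a : \Rb$, let $a \cdot_i \gamma$ be the cube obtained by multiplying the $i^{\text{th}}$ argument by $a$. Let $\gamma\sigma$ be the cube obtained by permuting the arguments by $\sigma : \Sigma_k$. We number the arguments from $0$.

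\begin{defn}
A \emph{$k$-form} on a set $X$ is a function $\omega : X^{\Db^k} \to \Rb$ such that
\[ \omega(a \cdot_i \gamma) = a\,\omega(\gamma) \qquad\text{and}\qquad \omega(\gamma\sigma) = \operatorname{sgn}(\sigma)\,\omega(\gamma). \]
For $\gamma : \Db^{k+1} \to X$, let $\gamma_i^\ep$ be the $k$-cube obtained by fixing the $i^{\text{th}}$ argument at $\ep$. The \emph{exterior derivative} is
\[ d\omega(\gamma) :\equiv \sum_{i=0}^k (-1)^i\,\partial_\ep\,\omega(\gamma_i^\ep). \]
\end{defn}

Each term of $d\omega$ is homogeneous in every argument. Transposing arguments $j$ and $j+1$ exchanges the two corresponding derivatives, which have opposite signs in the sum, and negates the others. So $d\omega$ is a form. We have $dd\omega = 0$ because the mixed partial derivatives of a function on $\Db^2$ agree. Forms pull back along maps of sets, and they are multiplied by functions through $(g\omega)(\gamma) :\equiv g(\gamma(0))\,\omega(\gamma)$.

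\begin{prop}\label{prop:classifiers}
There are crisp $\Rb$-modules $\Lambda^k$, with $\Lambda^0 = \Rb$, such that crisp maps $X \to \Lambda^k$ correspond naturally to crisp $k$-forms on $X$, for every crisp set $X$. The exterior derivative is represented by $\flat\Rb$-linear maps $d : \Lambda^k \to \Lambda^{k+1}$ with $dd = 0$. For $k \geq 1$ we have $\flat\Lambda^k = 0$.
\end{prop}
\begin{proof}
Let $S :\equiv (\{0,\ldots,k-1\} \times \Rb \to \Rb) \times (\Sigma_k \to \Rb)$. To any function $\omega : X^{\Db^k} \to \Rb$ associate its defect $\Delta\omega : X^{\Db^k} \to S$, given by
\[ \Delta\omega(\gamma) :\equiv \big((i,a) \mapsto \omega(a \cdot_i \gamma) - a\,\omega(\gamma),\ \ \sigma \mapsto \omega(\gamma\sigma) - \operatorname{sgn}(\sigma)\,\omega(\gamma)\big). \]
The defect is natural in $X$, and it vanishes just when $\omega$ is a form.

Put $Y :\equiv \Rb^{1/\Db^k}$, with its map $\xi : Y^{\Db^k} \to \Rb$. Define $\Lambda^k \subseteq Y$ to be the equalizer of the two maps $Y \to S^{1/\Db^k}$ which are transpose to $\Delta\xi$ and to $0$. A crisp map $X \to Y$ equalizes them just when its transpose has zero defect. This is the universal property.

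Addition, multiplication by functions, and $d$ are natural operations on crisp forms. By the Yoneda lemma they are represented by crisp maps which satisfy the same identities. Finally, a $k$-form on the point is zero for $k \geq 1$, as we see by taking $a = 0$.
\end{proof}

Write $\Lambda^k_{\cl} \subseteq \Lambda^k$ for the kernel of $d$, and $d\Lambda^{k-1} \subseteq \Lambda^k_{\cl}$ for the image. In the next lemma, it is important that the path is not required to be crisp.

\begin{lem}\label{lem:homotopy}
Let $p : \Rb \to \Lambda^k_{\cl}$ be a path. If $k = 0$, then $p$ is constant. If $k \geq 1$, then $p(t) - p(0) \in d\Lambda^{k-1}$ for every $t : \Rb$.
\end{lem}
\begin{proof}
The set $X :\equiv (\Rb \to \Lambda^k_{\cl})$ of all paths is crisp. So the evaluation map $\Rb \times X \to \Lambda^k_{\cl}$ classifies a crisp closed $k$-form $\omega$. Let $\omega_t$ be its restriction to $\{t\} \times X$. For a cube $\gamma$ in $X$, let $t \times \gamma$ be the cube $(\ep,\delta) \mapsto (t + \ep, \gamma(\delta))$ in $\Rb \times X$, which has one more argument. For any $k$-cube $\gamma$ we have
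\[ 0 = d\omega(t \times \gamma) = \frac{d}{dt}\,\omega_t(\gamma) - \sum_{i=0}^{k-1}(-1)^i\,\partial_\ep\,\omega(t \times \gamma_i^\ep). \]
For $k = 0$, this says that $p' = 0$ for every $p : X$, and so $p$ is constant.

For $k \geq 1$, define a crisp $(k-1)$-form on $X$ by $\eta(\gamma) :\equiv \int_0^1 \omega(t \times \gamma)\,dt$. The integral is $\Rb$-linear, so it commutes with $\partial_\ep$. Integrating the equation above gives $\omega_1 - \omega_0 = d\eta$. The map $\eta : X \to \Lambda^{k-1}$ which classifies this form therefore satisfies $p(1) - p(0) = d(\eta(p))$ for all $p : X$. For general $t$, apply this to the path $s \mapsto p(st)$.
\end{proof}

\subsection{The Poincar\'e Lemma}

The usual proof of the Poincar\'e lemma contracts the domain of a form. An element of $\Lambda^k$ has no domain that we can refer to within the type theory, so we argue modally. We start in degree zero.

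\begin{lem}\label{lem:degree.zero}
The map $\flat\Rb \to \Rb$ is an equivalence onto $\Lambda^0_{\cl}$. This uses only Axioms \ref{ax:flat} and \ref{ax:D} and the principle of constancy.
\end{lem}
\begin{proof}
By Lemma \ref{lem:homotopy}, the crisp set $\Lambda^0_{\cl}$ is discrete, and so it equals $\flat\Lambda^0_{\cl}$. This is the kernel of $\flat\Rb \to \flat\Lambda^1 = 0$.
\end{proof}

\begin{thm}\label{thm:poincare}
The sequence of form classifiers (\ref{eqn:forms}) is exact.
\end{thm}
\begin{proof}
Let $k \geq 1$, and suppose the sequence is exact at $\Lambda^j$ for $j < k$. We will show that the crisp group $Q :\equiv \Lambda^k_{\cl}/d\Lambda^{k-1}$ is discrete.

For $j < k$ we have short exact sequences
\[ 0 \to \Lambda^j_{\cl} \to \Lambda^j \to d\Lambda^j \to 0, \]
and $d\Lambda^j = \Lambda^{j+1}_{\cl}$ when $j + 1 < k$. The middle terms are $\Rb$-modules and $\Rb$ is fine, so the connecting maps give isomorphisms
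\[ H^1(\Rb;d\Lambda^{k-1}) \simeq H^2(\Rb;\Lambda^{k-1}_{\cl}) \simeq \cdots \simeq H^{k+1}(\Rb;\Lambda^0_{\cl}) = H^{k+1}(\Rb;\flat\Rb). \]
The last group is zero, because $\B^{k+1}\flat\Rb = \flat\B^{k+1}\Rb$ is discrete and connected. Therefore every path $q : \Rb \to Q$ merely lifts to a path in $\Lambda^k_{\cl}$. By Lemma \ref{lem:homotopy}, $q$ is constant.

So $Q$ is discrete, and $Q = \flat Q$ by Axiom \ref{ax:flat}. But $\flat Q$ is a quotient of $\flat\Lambda^k_{\cl} = 0$.
\end{proof}

Put $U(1) :\equiv \Rb/\Zb$, which in $\Ea$ is the unit circle. Dividing the first two terms of (\ref{eqn:forms}) by $\Zb$ gives the following.

\begin{cor}
The sequence $0 \to \flat U(1) \to U(1) \to \Lambda^1 \to \Lambda^2 \to \cdots$ is exact. Together with Proposition \ref{prop:classifiers}, this supplies the resolution postulated in \cite[Assumption 1]{Fracture}.
\end{cor}

We can now see what goes wrong in the usual models. The next statement does not require $\Spec W_f$ to be tiny.

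\begin{prop}\label{prop:cahiers}
Assume only Axiom \ref{ax:D} and $\KL(W_f)$. Then the kernel of $d : \Rb \to \Lambda^1$ is not a reduced ring. In particular, (\ref{eqn:forms}) is not exact in the Cahiers or Dubuc topos, and Axiom \ref{ax:flat} fails in both.
\end{prop}
\begin{proof}
Consider $f$ as a crisp function on $\Spec W_f \subseteq \Rb^2$. A $1$-cube in $\Spec W_f$ has the form $\gamma(\ep) = (x + a\ep, y + b\ep)$, and
\[ df(\gamma) = a\,f_x(x,y) + b\,f_y(x,y) = 0. \]
So $f$ takes values in the kernel of $d$. These values have square zero, since $f^2 \in (x,y)^6$. If the kernel were reduced, $f$ would vanish identically. Then $f \otimes 1 = 0$ in $W_f \otimes \Rb$ by $\KL(W_f)$, and applying $\mu \otimes \id$ gives $1 = 0$.

The Cahiers and Dubuc toposes satisfy Axioms \ref{ax:D} and \ref{ax:int}, and $\KL(W)$ for every $W$ \cite{Dubuc,Kock,MR}. In both, $\flat\Rb$ is the constant sheaf $\RR$, which is reduced. So $\flat\Rb$ is not the kernel of $d$, and Lemma \ref{lem:degree.zero} shows that Axiom \ref{ax:flat} fails.
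\end{proof}

\subsection{De Rham's Theorem and the Character Diagram}

By Theorem \ref{thm:poincare}, we have short exact sequences
\begin{equation}\label{eqn:short}
0 \to \Lambda^j_{\cl} \to \Lambda^j \xto{d} \Lambda^{j+1}_{\cl} \to 0.
\end{equation}
Composing their connecting maps gives the de Rham class $\delta : \B^n\Lambda^k_{\cl} \to \B^{n+k}\flat\Rb$. We recall the definitions of \cite[\S3.2]{Fracture}. The type $\B^n\B^k_\nabla\Rb$ is the fiber of $\delta : \B^n\Lambda^{k+1}_{\cl} \to \B^{n+k+1}\flat\Rb$. The classifier $\B^k_\nabla U(1)$ of circle $k$-gerbes with connection is the pullback of
\[ \B^{k+1}\Zb \to \B^{k+1}\flat\Rb \xleftarrow{\ \delta\ } \Lambda^{k+1}_{\cl}. \]
For any type $X$, put
\[ H^{n,k}_\nabla(X;\Rb) :\equiv \trunc{X \to \B^n\B^k_\nabla\Rb}_0, \qquad \hat H^{k+1}(X) :\equiv \trunc{X \to \B^k_\nabla U(1)}_0. \]
Write $\Lambda^k(X) :\equiv (X \to \Lambda^k)$, with $\Lambda^{-1} :\equiv 0$. Let $\Lambda^k_{\Zb}(X)$ be the group of closed forms whose de Rham class is in the image of $H^k(X;\Zb)$.

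\begin{thm}\label{thm:deRham}
Let $X$ be a fine type, and let $k \geq 0$.
\begin{enumerate}
\item The de Rham class is an isomorphism $\Lambda^k_{\cl}(X)/d\Lambda^{k-1}(X) \simeq H^k(X;\flat\Rb)$.
\item $H^{n,k}_\nabla(X;\Rb) = 0$ for all $n \geq 1$.
\item $H^{0,k}_\nabla(X;\Rb) \simeq \Lambda^k(X)/d\Lambda^{k-1}(X)$.
\item There are short exact sequences
\begin{gather*}
0 \to H^k(X;\flat U(1)) \to \hat H^{k+1}(X) \to \Lambda^{k+1}_{\Zb}(X) \to 0, \\
0 \to \Lambda^k(X)/\Lambda^k_{\Zb}(X) \to \hat H^{k+1}(X) \to H^{k+1}(X;\Zb) \to 0.
\end{gather*}
\end{enumerate}
\end{thm}
\begin{proof}
(1) Since $X$ is fine, the long exact sequence of (\ref{eqn:short}) gives
\[ \Lambda^{j+1}_{\cl}(X)/d\Lambda^j(X) \simeq H^1(X;\Lambda^j_{\cl}), \qquad H^n(X;\Lambda^{j+1}_{\cl}) \simeq H^{n+1}(X;\Lambda^j_{\cl}) \quad (n \geq 1). \]
Composing these proves (1). It also shows that $\delta : H^n(X;\Lambda^{k+1}_{\cl}) \to H^{n+k+1}(X;\flat\Rb)$ is surjective for $n = 0$ and bijective for $n \geq 1$.

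(2) The fiber sequence defining $\B^n\B^k_\nabla\Rb$ gives an exact sequence
\begin{multline}\label{eqn:pure}
H^{n-1}(X;\Lambda^{k+1}_{\cl}) \xto{\delta} H^{n+k}(X;\flat\Rb) \to H^{n,k}_\nabla(X;\Rb) \\ \to H^n(X;\Lambda^{k+1}_{\cl}) \xto{\delta} H^{n+k+1}(X;\flat\Rb).
\end{multline}
For $n \geq 1$, the first map is surjective and the last is injective.

(3) For $k = 0$ we have $\B^0_\nabla\Rb = \Rb$. For $k \geq 1$, the map $\delta$ factors as $\Lambda^{k+1}_{\cl} \to \B\Lambda^k_{\cl} \to \B^{k+1}\flat\Rb$. Taking the fibers of the two factors and of the composite gives a fiber sequence
\[ \Lambda^k \to \B^k_\nabla\Rb \to \B\B^{k-1}_\nabla\Rb. \]
It is a pullback of $\Lambda^k \to \Lambda^{k+1}_{\cl} \to \B\Lambda^k_{\cl}$, so its connecting map is the projection $\B^{k-1}_\nabla\Rb \to \Lambda^k_{\cl} \subseteq \Lambda^k$. We get an exact sequence
\[ H^{0,k-1}_\nabla(X;\Rb) \to \Lambda^k(X) \to H^{0,k}_\nabla(X;\Rb) \to H^{1,k-1}_\nabla(X;\Rb). \]
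The last group vanishes by (2). The image of the first map consists of the closed forms with zero de Rham class, which is $d\Lambda^{k-1}(X)$ by (1).

The map $\Lambda^k \to \B^k_\nabla\Rb$ lies over $\Lambda^{k+1}_{\cl}$, and on fibers it is $\delta : \Lambda^k_{\cl} \to \B^k\flat\Rb$. So under our isomorphism, the projection to $\Lambda^{k+1}_{\cl}(X)$ becomes $d$. The map from $H^k(X;\flat\Rb)$ becomes, up to sign, the inclusion of closed forms modulo exact forms.

(4) The projection $\B^k_\nabla U(1) \to \Lambda^{k+1}_{\cl}$ has fiber $\B^k\flat U(1)$. Its base is a set, so $H^k(X;\flat U(1))$ injects into $\hat H^{k+1}(X)$ as the kernel. By the definition of the pullback, the image is $\Lambda^{k+1}_{\Zb}(X)$.

The other projection has fiber $\B^k_\nabla\Rb$, and gives an exact sequence
\[ H^k(X;\Zb) \to H^{0,k}_\nabla(X;\Rb) \to \hat H^{k+1}(X) \to H^{k+1}(X;\Zb). \]
The last map is surjective, since by (1) every real class is represented by a closed form. The first map factors through $H^k(X;\flat\Rb)$, so by the proof of (3) its cokernel is $\Lambda^k(X)/\Lambda^k_{\Zb}(X)$.
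\end{proof}

\begin{proof}[Proof of Theorem \ref{main:B}]
The statements about (\ref{eqn:forms}) are Proposition \ref{prop:classifiers} and Theorem \ref{thm:poincare}. Manifolds and orbifolds are fine by Corollary \ref{cor:fine}, so Theorem \ref{thm:deRham} applies to them. The hexagon of cohomology groups obtained from modal fracture in \cite[\S3.3]{Fracture} is (\ref{eqn:character}) with $H^{0,k}_\nabla(X;\Rb)$ in its upper left corner. Part (3) identifies this corner and the maps along the top, and part (1) identifies the two ends with de Rham cohomology.
\end{proof}

\subsection{A Model without Partitions of Unity}

Our proof of Myers's conjecture used Axiom \ref{ax:choice}. We end by showing, externally, that something beyond his assumptions is needed.

A \emph{box} is a finite product of open intervals with rational endpoints. Let $\Fa$ be the smallest set of real analytic functions on boxes such that:
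\begin{itemize}
\item $\Fa$ contains $\sin$, $\cos$, $\arctan$, and the rational functions over $\Qb$, on every box where they are defined.
\item $\Fa$ is closed under restriction to boxes, composition, partial derivatives, and integration $\int_a^{x_i}$ in one variable from a rational point $a$.
\end{itemize}
This set is countable. For an open set $U \subseteq \RR^n$, let $\Aa(U)$ be the ring of functions which lie locally in $\Fa$. The open subsets of Euclidean spaces form a site, with the maps whose components are in $\Aa$ and the open covers. Let $\Ea_{\Aa}$ be its $\infty$-topos of sheaves, and interpret $\Rb$ as $\Aa$.

\begin{prop}\label{prop:independent}
The local $\infty$-topos $\Ea_{\Aa}$ satisfies \cite[Assumption 1]{Fracture}, with $\Lambda^k$ the sheaf of $k$-forms with coefficients in $\Aa$. In it, $\flat H^{1,k}_\nabla(\Rb^{k+1};\Rb) \neq 0$ for every $k \geq 0$.
\end{prop}
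\begin{proof}
A box is contracted onto its center $c$ by $(t,x) \mapsto c + \theta(t)(x - c)$, where $\theta(t) = t^2/(t^2 + (1-t)^2)$. Every open set is covered by boxes, and a finite intersection of boxes is a box or empty. So locality and Axiom \ref{ax:flat} follow as in Proposition \ref{prop:model}.

A locally constant function in $\Aa$ takes values in $\Aa(\RR^0)$, as we see by evaluating at rational points. So (\ref{eqn:forms}) is exact at $\Rb$. Next, let $\omega = dx_j \wedge \alpha + \beta$ be a closed form of positive degree on a box, with coefficients in $\Fa$, where $\alpha$ and $\beta$ involve only $dx_1, \ldots, dx_{j-1}$. Its coefficients do not depend on $x_i$ for $i > j$. Hence $\omega - d\int_a^{x_j}\alpha$ involves only $dx_1, \ldots, dx_{j-1}$, and $\omega$ is exact by induction on $j$. So (\ref{eqn:forms}) is exact. Clearly $\Lambda^k$ is an $\Rb$-module with $\flat\Lambda^k = 0$ for $k \geq 1$, and the trigonometric functions identify $\Rb/\Zb$ with the unit circle. This verifies the assumption.

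We claim that the sheaf cohomology group $H^1(\RR;\Aa)$ is not zero. Cover $\RR$ by $U = \RR \setminus \Zb$ and $V = \RR \setminus (\Zb + \tfrac12)$. For a sequence $a : \Zb \to \{0,1\}$, define $c_a \in \Aa(U \cap V)$ by
\[ c_a(x) = \frac{a_n}{x - n} \qquad\text{for } 0 < |x - n| < \tfrac12. \]
If the group were zero, we could write $c_a = u_a - v_a$ with $u_a \in \Aa(U)$ and $v_a \in \Aa(V)$. Then $u_a$ is meromorphic along $\RR$, with residue $a_n$ at $n$. By analytic continuation, $a$ is determined by the germ of $u_a$ at $\tfrac12$. But there are countably many such germs and uncountably many sequences. This proves the claim.

Finally, take $X = \Rb^{k+1}$ and $n = 1$ in (\ref{eqn:pure}). The groups with coefficients in $\flat\Rb$ vanish, so $H^{1,k}_\nabla(X;\Rb) \simeq H^1(X;\Lambda^{k+1}_{\cl})$. On the topological space $\RR^{k+1}$, the sheaf of closed $(k+1)$-forms is isomorphic to $\Aa$. So $\flat H^{1,k}_\nabla(X;\Rb)$ is the sheaf cohomology group $H^1(\RR^{k+1};\Aa)$, which has $H^1(\RR;\Aa)$ as a retract.
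\end{proof}

Propositions \ref{prop:cahiers} and \ref{prop:independent} together prove Theorem \ref{main:C}.

\end{document}
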